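\documentclass[12pt,reqno,openany]{amsbook}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\Ol}{\mathcal O}
\newcommand{\gl}{\mathfrak l}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheoremstyle{citing}{}{}{\itshape}{\parindent}{\scshape}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\begin{document}

\frontmatter
\title{The lower central series of arrangement groups:\\ a counterexample to residual nilpotence}
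\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this paper is to show that the fundamental group of the complement of a complex hyperplane arrangement need not be residually nilpotent. By a theorem of Falk and Randell, the groups of fibre-type arrangements, among them the pure braid groups, are residually torsion-free nilpotent. It has been an open question whether this property, or even residual nilpotence, holds for all arrangements.

We exhibit $15$ lines in $\C^2$, defined over $\Q(\sqrt{-3})$, and an explicit non-trivial element of their group that lies in every term of the lower central series. We also exhibit $13$ lines with real equations whose group is not residually torsion-free nilpotent. Each example is obtained by deleting one line from a fibre-type arrangement.

The element is shown to be non-trivial by dividing the kernel of a semi-direct product by the third term of its lower central series. To show that it dies in nilpotent quotients, we produce a commutation relation by reducing the arrangement modulo $2$ or modulo $3$, and we propagate this relation using the Fadell-Neuwirth sequence.
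\end{abstract}

\maketitle
\tableofcontents

\chapter*{Preface}

\section{Generalities and definitions}

An \emph{arrangement} $\A$ is a finite set of affine hyperplanes of $\C^d$, and its \emph{group} is the fundamental group of the complement of their union. The basic example is the pure braid group $P_n$. It is the group of the arrangement of the diagonals $y_i=y_j$ of $\C^n$, whose complement is the configuration space $\Conf_n$.

For a group $G$, we write $\Gamma_1(G)=G$ and $\Gamma_{i+1}(G)=[G,\Gamma_i(G)]$ for the lower central series, and $\ncl{X}$ for the normal closure of a subset $X$. Given a class of groups, $G$ is \emph{residually} in this class if each non-trivial element survives in some quotient belonging to the class. So $G$ is residually nilpotent exactly when $\bigcap_{i}\Gamma_i(G)$ is trivial. We shall need three standard facts.
\begin{enumerate}[(N1)]
\item An element of a finitely-generated group $G$ belongs to $\bigcap_i\Gamma_i(G)$ if and only if it is killed by every homomorphism to a finite group of prime power order.
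\item A finitely-generated torsion-free nilpotent group is residually a finite $q$-group for every prime $q$~\cite{Gr}.
\item A subgroup of a nilpotent group that maps onto the Abelianisation is the whole group.
\end{enumerate}

\section{The lower central series of arrangement groups}

The lower central series of $P_n$ was determined by Kohno~\cite{Ko} and by Falk and Randell~\cite{FR1}. The latter authors dealt with all fibre-type arrangements, and showed that their groups are residually torsion-free nilpotent~\cite{FR1,FR2}. The extent to which such results hold for arbitrary arrangements is an old problem, for whose background we refer to the survey~\cite{FR3}. Marin established residual torsion-free nilpotence for several reflection arrangements, and described the question for general hyperplane complements as widely open~\cite{Ma}.

There has been further progress in the positive direction. Cohen, Falk and Randell studied when an arrangement group embeds in a product of free groups~\cite{CFR}. Very recently, the groups of graphic arrangements were shown to be torsion-free and residually finite~\cite{GA}.

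The closest negative result known to us is due to Artal Bartolo, Guerville-Ball\'e and Viu-Sos, who found line arrangements whose quotients $\Gamma_i/\Gamma_{i+1}$ have torsion~\cite{AGV}. This does not decide the question, because such torsion also occurs in groups that are residually torsion-free nilpotent. To our knowledge, no arrangement group was previously known to fail either of the two residual properties.

\section{Statement of the main results}

Let $(t,y)$ be the coordinates of $\C^2$. Let $f=(f_1,\ldots,f_n)$ be a sequence of distinct polynomials in $t$ of degree at most $1$, with $f_1=0$ and $f_2=t$, and let $L_i$ be the line $y=f_i(t)$. Let $\Theta$ be the set of \emph{non-zero} values of $t$ above which two of these lines meet. We define $\A(f)$ to be the arrangement consisting of $L_1,\ldots,L_n$ and the vertical lines $t=\theta$, where $\theta\in\Theta$, and we denote its group by $G(f)$.

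\begin{thm}\label{th:main}
Let $\omega=e^{2\pi i/3}$, and let
\begin{equation}\label{eq:ex1}
f=\bigl(0,\ t,\ 1,\ t-1,\ t+\omega,\ \omega^2(1-t),\ 2-2\omega(t-2)\bigr).
\end{equation}
Then $\A(f)$ consists of $15$ lines, and $G(f)$ is not residually nilpotent.
\end{thm}

\begin{thm}\label{th:real}
Let $\varphi=(1+\sqrt5)/2$, and let
\begin{equation}\label{eq:ex2}
f=\bigl(0,\ t,\ 1,\ t-1,\ \varphi,\ 2\varphi^2(t-\varphi)\bigr).
\end{equation}
Then $\A(f)$ consists of $13$ lines with real equations, and $G(f)$ is not residually a finite $q$-group for any odd prime $q$. In particular, $G(f)$ is not residually torsion-free nilpotent.
\end{thm}

Adding the line $t=0$ to either arrangement makes it fibre-type. So the deletion of a single line can destroy the residual properties obtained by Falk and Randell.

In Chapter~\ref{chap:family}, we describe $G(f)$ as a quotient of a semi-direct product, and we define an element $\rho\in G(f)$, which is the commutator of a meridian of $L_1$ and a meridian of $L_2$. We also introduce three conditions (C1)--(C3) on the intersections of the lines, and an arithmetic condition, that of an \emph{$\ell$-small} point of $\Theta$. The two theorems will follow from the next two propositions, which are proved in Chapters~\ref{chap:nontriv} and~\ref{chap:nilp} respectively.

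\begin{prop}\label{prop:nontriv}
If $f$ is given by~\eqref{eq:ex1} or~\eqref{eq:ex2} then $\rho\neq1$ in $G(f)$.
\end{prop}

\begin{prop}\label{prop:dies}
Suppose that $f$ satisfies \emph{(C1)--(C3)}, and that $L_n$ meets $L_1$ or $L_2$ above an $\ell$-small point, where $\ell$ is prime. Then for every prime $q\neq\ell$, the element $\rho$ is killed by every homomorphism from $G(f)$ to a finite $q$-group.
\end{prop}

Our method has points in common with the work of Gon\c{c}alves and Guaschi on the braid groups of the sphere and the punctured sphere~\cite{GG}. They decompose a group by means of the Fadell-Neuwirth fibration, and they control the series of a semi-direct product through the elements $\phi(g)(h)h^{-1}$ defined by its action $\phi$. The calculations become linear once the kernel is divided by its $\Gamma_2$ or its $\Gamma_3$. Commutation relations between conjugate generators then propagate, and they force the lower central series to stop. We work modulo $\Gamma_3$ of a kernel in Lemma~\ref{lem:crit}, to show that a relation fails. We work modulo $\Gamma_2$ of another kernel in Lemma~\ref{lem:J}, to make a relation propagate in nilpotent quotients.

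The relation to be propagated comes from arithmetic. The lines $L_1,\ldots,L_4$, $t=1$ and $t=2$, together with the line at infinity, form the non-Fano configuration. Modulo $2$, this becomes the Fano plane, and the triangle formed by $L_1$, $L_2$ and $t=2$ shrinks to a point. Quotients of odd order therefore behave as if this triangle were not linked with the other lines. The sequence~\eqref{eq:ex1} contains a second triangle that shrinks modulo $3$, and the line $L_7$ ties the two together. Since a nilpotent quotient may be examined one prime at a time, one of the two degenerations is always available.

The principle that the prime-to-$\ell$ fundamental group is governed by reduction modulo $\ell$ is Grothendieck's~\cite{SGA}. The linking of a cycle of lines with the rest of an arrangement was introduced as a topological invariant in~\cite{AFG}.

\section{Remaining questions}

We do not know whether the groups of Theorems~\ref{th:main} and~\ref{th:real} are residually finite or torsion-free. Nor do we know whether the group of an arrangement with real equations can fail to be residually nilpotent. We have not tried to minimise the number of lines.

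\mainmatter

\chapter{The groups $G(f)$}\label{chap:family}

This chapter sets up the objects that are used in the sequel. In Section~\ref{sec:braids} we recall some facts about pure braids, in Section~\ref{sec:group} we describe $G(f)$ and define $\rho$, and in Section~\ref{sec:cond} we state our conditions and check them for the two examples.

\section{Generalities}\label{sec:braids}

Let $A_{i,j}=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}$, where $1\leq i<j\leq k$, be the usual generators of $P_k$. We orient $\C$ so that $A_{i,j}$ is a positive meridian of the diagonal $y_i=y_j$. Let $\lk_{i,j}=\lk_{j,i}\colon P_k\to\Z$ be the exponent sum of $A_{i,j}$.

The Fadell-Neuwirth fibration $\Conf_{k+1}\to\Conf_k$ has the section $y_{k+1}=1+\sum_i\lvert y_i\rvert$. It yields a decomposition
\begin{equation}\label{eq:FN}
P_{k+1}=\F_k\rtimes P_k,
\end{equation}
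where $\F_k$ is the free group with basis $x_i=A_{i,k+1}$, $1\leq i\leq k$. We write $\beta(x)=\beta x\beta^{-1}$ for $\beta\in P_k$ and $x\in\F_k$. This is the Artin action, and the following properties may be read off from the standard presentation of $P_{k+1}$~\cite{Bi}.
\begin{enumerate}[(P1)]
\item For each $i$, there is an element $w_i\in\F_k$ such that $\beta(x_i)=w_ix_iw_i^{-1}$. For $j\neq i$, the exponent sum of $x_j$ in $w_i$ is $-\lk_{i,j}(\beta)$.
\item Let $z=x_1x_2$. Then $A_{1,2}(x_i)=z^{-1}x_iz$ for $i=1,2$, and $A_{1,2}(x_i)=x_i$ for $i\geq3$. In particular, $z$ commutes with $A_{1,2}$.
\end{enumerate}

\section{The braid monodromy and the element $\rho$}\label{sec:group}

From now on, we assume that:
\begin{enumerate}
\item[(C1)] $L_1$ and $L_2$ are the only two of the lines $L_i$ that meet above $t=0$.
\end{enumerate}
Let $B=\C\setminus(\Theta\cup\{0\})$, let $t_0>0$ be small, and let $\Pi=\pi_1(B,t_0)$. We denote by $\tau\in\Pi$ the class of the circle $\lvert t\rvert=t_0$. For each $\theta\in\Theta$, we choose a meridian $\gamma_\theta\in\Pi$ of $\theta$. For $\theta\in\Theta\cup\{0\}$, let $\nu_\theta(\gamma)$ be the winding number of $\gamma\in\Pi$ about $\theta$.

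Let $\alpha$ be the segment joining $f_1(t_0)$ to $f_2(t_0)$. We identify the configuration $f(t_0)$ with $(1,\ldots,n)$ by an isotopy of $\C$ that carries $\alpha$ to $[1,2]$. The map $f\colon B\to\Conf_n$ then induces the \emph{braid monodromy} $\mu\colon\Pi\to P_n$, and $\mu(\tau)=A_{1,2}$ by~(C1). Moreover,
\begin{equation}\label{eq:lk}
\lk_{i,j}(\mu(\gamma))=
\begin{cases}
\nu_\theta(\gamma)&\text{if $L_i$ and $L_j$ meet above $\theta$}\\
0&\text{if $L_i$ and $L_j$ are parallel.}
\end{cases}
\end{equation}

The following lemma is a form of the Zariski-van Kampen theorem.

\begin{lem}\label{lem:pres}
$G(f)\cong(\F_n\rtimes_\mu\Pi)/\ncl{\tau}$.
\end{lem}

\begin{proof}
The complement of $\A(f)\cup\{t=0\}$ is the pull-back by $f\colon B\to\Conf_n$ of the bundle $\Conf_{n+1}\to\Conf_n$. By~\eqref{eq:FN}, its group is $\F_n\rtimes_\mu\Pi$. The section $y=1+\sum_i\lvert f_i(t)\rvert$ extends over $t=0$, so it lifts $\tau$ to a meridian of the line $t=0$. Restoring this line kills the normal closure of that meridian.
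\end{proof}

We define $\rho\in G(f)$ to be the image of the element
\begin{equation}\label{eq:rho}
A_{2,n}\bigl([x_1,x_2]\bigr)\in\F_n.
\end{equation}

\section{The two examples}\label{sec:cond}

The remaining two conditions on the intersections are as follows.
\begin{enumerate}
\item[(C2)] The line $L_n$ meets all of the other $L_i$, say above the points $\theta_i\in\Theta$, $1\leq i\leq n-1$. If $i\geq3$ then $L_i$ and $L_n$ are the only two of the lines that meet above $\theta_i$.
\item[(C3)] None of $L_3,\ldots,L_{n-1}$ meets $L_1$ above $\theta_2$.
\end{enumerate}
Note that $\theta_1\neq\theta_2$, since $L_1$ and $L_2$ meet only above $0$.

Let $\ell$ be a prime. We say that $\theta\in\Theta$ is \emph{$\ell$-small} if there exist a number field $K\subset\C$ containing the coefficients of $f$, a prime $\gl$ of $K$ above $\ell$ with local ring $\Ol$, and a subset $C$ of $\{3,\ldots,n-1\}$ having at least two elements, such that:
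\begin{enumerate}[(S1)]
\item $f_3,\ldots,f_{n-1}$ belong to $\Ol[t]$, and $\theta\in\gl\Ol$.
\item The lines $L_i$, $i\in C$, pass through a common point above $\theta$, and their slopes are pairwise distinct modulo $\gl$.
\item The values $f_3(0),\ldots,f_{n-1}(0)$ are non-zero modulo $\gl$, and two of them are congruent only if both indices lie in $C$.
\end{enumerate}

\begin{lem}\label{lem:examples}\mbox{}
\begin{enumerate}[(a)]
\item The sequence~\eqref{eq:ex1} satisfies \emph{(C1)--(C3)}, and $\lvert\Theta\rvert=8$. The point $\theta_2=2$ is $2$-small, and the point $\theta_1=1-\omega$ is $3$-small.
\item The sequence~\eqref{eq:ex2} satisfies \emph{(C1)--(C3)}, and $\lvert\Theta\rvert=7$. We have $\theta_1=\varphi$, and the point $\theta_2=2$ is $2$-small.
\end{enumerate}
\end{lem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|}\hline
\multicolumn{2}{|c||}{sequence~\eqref{eq:ex1}}&\multicolumn{2}{c|}{sequence~\eqref{eq:ex2}}\\ \hline
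$t$&lines&$t$&lines\\ \hline\hline
$0$&$12$&$0$&$12$\\
$1$&$146,\ 23$&$1$&$14,\ 23$\\
$-\omega$&$15,\ 26$&$\varphi+1$&$45$\\
$1-\omega$&$17,\ 356$&$\varphi$&$16,\ 25$\\
$2$&$27,\ 34$&$2$&$26,\ 34$\\
$2+\omega^2/2$&$37$&$1+\varphi/2$&$36$\\
$2+1/(1+2\omega)$&$47$&$5-2\varphi$&$46$\\
$2-\omega/(1+2\omega)$&$57$&$(3\varphi-1)/2$&$56$\\
$2+(1-\omega)/(1+3\omega)$&$67$&&\\ \hline
parallel&$13,\ 245$&parallel&$135,\ 24$\\ \hline
\end{tabular}\medskip
\caption{\label{tab:meet}The intersections of the lines $L_i$. An entry such as $146$ stands for a common point of $L_1$, $L_4$ and $L_6$.}
\end{table}

\begin{proof}
Table~\ref{tab:meet} accounts for every pair of lines. The values of $t$ in each half of the table are distinct. Indeed, on the left, the last four values are distinct because $\lvert t-2\rvert^2$ equals $1/4$, $1/3$, $1/3$ and $3/7$ and the middle two differ, while $\lvert t-2\rvert^2$ is an integer for the first five. On the right, the last three values are approximately $1.81$, $1.76$ and $1.93$. Conditions (C1)--(C3) and the cardinality of $\Theta$ may now be read off.
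\begin{enumerate}[(a)]
\item Take $K=\Q(\omega)$. The values $f_3(0),\ldots,f_6(0)$ are $1,-1,\omega,\omega^2$. For $\gl=(2)$, they reduce to $1,1,\omega,\omega^2$ in the field with four elements. We take $C=\{3,4\}$, the slopes being $0$ and $1$. For $\gl=(1-\omega)$, they reduce to $1,-1,1,1$ in the field with three elements. We take $C=\{3,5,6\}$, the slopes being $0$, $1$ and $-\omega^2\equiv-1$.
\item Take $K=\Q(\sqrt5)$, $\gl=(2)$ and $C=\{3,4\}$. We have $f_3(0)\equiv f_4(0)\equiv1$, and $f_5(0)=\varphi$ is congruent to neither $0$ nor $1$ since $\varphi^2=\varphi+1$.\qedhere
\end{enumerate}
\end{proof}

\chapter{The element $\rho$ is non-trivial}\label{chap:nontriv}

In this chapter we prove Proposition~\ref{prop:nontriv}. In Section~\ref{sec:crit}, we attach to each pure braid an element of a free group, and we reduce the problem to a question about this invariant. In Section~\ref{sec:pencil}, we answer that question for the two examples.

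\section{A criterion}\label{sec:crit}

Let $U=\ncl{x_1,x_2}\subset\F_n$, and let $H=\ang{x_3,\ldots,x_n}$, so that $\F_n=U\rtimes H$. Given $\beta\in P_n$, let $w_1$ and $w_2$ be as in~(P1). Each $w_i$ is determined up to right multiplication by a power of $x_i$. So the image $\delta(\beta)$ of $w_1^{-1}w_2$ in $H=\F_n/U$ is well defined. By~(P1), if $j\geq3$ then
\begin{equation}\label{eq:exp}
\text{the exponent sum of $x_j$ in $\delta(\beta)$ is $\lk_{1,j}(\beta)-\lk_{2,j}(\beta)$.}
\end{equation}

\begin{lem}\label{lem:crit}
If $\delta(A_{2,n})\neq\delta(\mu(\gamma))$ for all $\gamma\in\Pi$ then $\rho\neq1$.
\end{lem}

\begin{proof}
Let $N$ be the normal closure in $\F_n$ of the elements $\mu(\gamma)([x_1,x_2])$, where $\gamma\in\Pi$. It is invariant under $\Pi$, and $\tau$ acts trivially on $\F_n/N$ by~(P2). By Lemma~\ref{lem:pres}, $G(f)$ maps onto $(\F_n/N)\rtimes(\Pi/\ncl{\tau})$. It thus suffices to show that the element~\eqref{eq:rho} does not belong to $N$.

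The group $U$ is free on the elements $gx_1g^{-1}$ and $gx_2g^{-1}$, where $g\in H$. Let $a_g$ and $b_g$ be their classes in the Abelianisation $U^{\mathrm{Ab}}$. Then $\Gamma_2(U)/\Gamma_3(U)\cong\bigwedge^2U^{\mathrm{Ab}}$, and $\F_n$ acts on this group through $H$, by left multiplication on the indices.

For $\beta\in P_n$, the element $\beta([x_1,x_2])$ belongs to $\Gamma_2(U)$. Its class is $a_g\wedge b_h$, where $g$ and $h$ are the images of $w_1$ and $w_2$ in $H$, so that $g^{-1}h=\delta(\beta)$. Hence $N\subset\Gamma_2(U)$, and the image of $N$ in $\bigwedge^2U^{\mathrm{Ab}}$ is spanned by those $a_g\wedge b_h$ for which $g^{-1}h\in\delta(\mu(\Pi))$. The elements $a_g\wedge b_h$ form part of a basis. By hypothesis, the class of~\eqref{eq:rho} is one of those that do not occur in this list.
\end{proof}

\section{Pencils with a rotational symmetry}\label{sec:pencil}

For $I\subset\{3,\ldots,n\}$, let $\delta_I(\beta)$ be the image of $\delta(\beta)$ obtained by killing the $x_j$ for which $j\notin I$. This has a geometric meaning. The loops $x_1$ and $x_2$ are lassos whose tails together form a path homotopic to $\alpha$, and parallel transport along $\beta$ multiplies these tails by $w_1$ and $w_2$. So $\delta_I(\beta)=1$ if and only if the transported segment is homotopic to $\alpha$, relative to its endpoints, in the plane punctured only at the points indexed by $I$. (Depending on conventions, one transports along $\beta$ or along its reverse. This has no effect on what follows.)

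Let $\zeta$ be a primitive $k^{\text{th}}$ root of unity, where $k\geq2$. We denote by $\mathcal P_\zeta$ the set of lines
\begin{equation*}
y=\zeta^j+\frac{1-\zeta^j}{1-\zeta}\,t,\qquad 0\leq j\leq k-1.
\end{equation*}
They have a common point above $t=1-\zeta$.

\begin{lem}\label{lem:pencil}
Suppose that $\{L_i\}_{i\in I}=\mathcal P_\zeta$. If $\gamma\in\Pi$ satisfies $\delta_I(\mu(\gamma))=1$ then $\nu_{1-\zeta}(\gamma)=0$.
\end{lem}

\begin{proof}
Let $\theta=1-\zeta$. Above $B$, we replace $y$ by the fibre coordinate
\begin{equation*}
\xi=\frac{\theta y-t}{\theta-t}.
\end{equation*}
The lines of $\mathcal P_\zeta$ become the constant sections $\xi=\zeta^j$. The lines $L_1$ and $L_2$ become the sections $\xi=h(t)$ and $\xi=\zeta h(t)$ respectively, where $h(t)=t/(t-\theta)$.

Let $Z$ be the complement in $\C$ of the $k^{\text{th}}$ roots of unity. Since $t_0$ is small, $\alpha$ lies in the open unit disc of $Z$, which we use to move all basepoints to $0$. Let $w\in\pi_1(Z,0)$ be the class of $h\circ\gamma$, and let $\sigma$ be the automorphism of $\pi_1(Z,0)$ induced by multiplication by $\zeta$. The transported segment runs backwards along $h\circ\gamma$, then along $\alpha$, and then along $\zeta h\circ\gamma$. So the hypothesis says that $w^{-1}\sigma(w)=1$.

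The $k$ radial lassos form a basis of $\pi_1(Z,0)$ that $\sigma$ permutes without fixed points. Thus $\sigma$ fixes no non-empty reduced word, and $w=1$. In particular, $h\circ\gamma$ has winding number zero about $1$. Since $h(t)-1=\theta/(t-\theta)$, this winding number is $-\nu_\theta(\gamma)$.
\end{proof}

\begin{varthm}[Proposition~\ref{prop:nontriv}]
If $f$ is given by~\eqref{eq:ex1} or~\eqref{eq:ex2} then $\rho\neq1$ in $G(f)$.
\end{varthm}

\begin{proof}
Suppose that $\delta(\mu(\gamma))=\delta(A_{2,n})$ for some $\gamma\in\Pi$. Comparing the exponent sums of $x_n$ by means of~\eqref{eq:lk} and~\eqref{eq:exp}, we obtain
\begin{equation}\label{eq:contra}
\nu_{\theta_1}(\gamma)-\nu_{\theta_2}(\gamma)=-1.
\end{equation}
The braid $A_{2,n}$ becomes trivial when its last string is forgotten. Hence $\delta_I(\mu(\gamma))=\delta_I(A_{2,n})=1$ for all $I\subset\{3,\ldots,n-1\}$.

In both examples, $\{L_3,L_4\}=\mathcal P_{-1}$ and $\theta_2=2$, so $\nu_{\theta_2}(\gamma)=0$ by Lemma~\ref{lem:pencil}. For the sequence~\eqref{eq:ex1}, we have $\{L_3,L_5,L_6\}=\mathcal P_\omega$ and $\theta_1=1-\omega$, so $\nu_{\theta_1}(\gamma)=0$ by the same lemma. For the sequence~\eqref{eq:ex2}, the line $L_5$ is parallel to $L_1$ and meets $L_2$ above $\theta_1=\varphi$. The exponent sum of $x_5$ in $\delta(\mu(\gamma))$ is then $-\nu_{\theta_1}(\gamma)$, and again $\nu_{\theta_1}(\gamma)=0$.

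In each case this contradicts~\eqref{eq:contra}, and the result follows from Lemma~\ref{lem:crit}.
\end{proof}

\chapter{The element $\rho$ in nilpotent quotients}\label{chap:nilp}

The goal of this chapter is Proposition~\ref{prop:dies}, from which we deduce the two theorems. We assume throughout that (C1)--(C3) hold. In Section~\ref{sec:J}, we show that in nilpotent quotients of $P_n$, the monodromy group contains a large normal subgroup. In Section~\ref{sec:arith}, we obtain a commutation relation from an $\ell$-small point. The two are combined in Section~\ref{sec:end}.

We shall use the decomposition $P_n=\F_{n-1}\rtimes P_{n-1}$, in which $\F_{n-1}$ has basis $A_{1,n},\ldots,A_{n-1,n}$. The composition of $\mu$ with the projection onto $P_{n-1}$ will be denoted by $\mu'$. It is the braid monodromy of $(f_1,\ldots,f_{n-1})$.

\section{A normal subgroup of $P_n$}\label{sec:J}

Let $J$ be the normal closure of $A_{3,n},\ldots,A_{n-1,n}$ in $\F_{n-1}$. It is normal in $P_n$ by~(P1). The quotient $\overline F=\F_{n-1}/J$ is free on $A_{1,n}$ and $A_{2,n}$, and we write $\overline x$ for the image of $x\in\F_{n-1}$. Set $z=A_{1,n}A_{2,n}$.

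Forgetting the strings $3,\ldots,n-1$ embeds $\overline F$ in $P_3$, and sends $s\in P_{n-1}$ to $A_{1,2}^{\lk_{1,2}(s)}$. It follows from~(P2) that
\begin{equation}\label{eq:inner}
\text{$s\in P_{n-1}$ acts on $\overline F$ as conjugation by $\overline z^{\,-\lk_{1,2}(s)}$.}
\end{equation}

\begin{lem}\label{lem:J}
If $\phi$ is a homomorphism from $P_n$ to a nilpotent group then $\phi(J)\subset\phi(\mu(\Pi))$.
\end{lem}

\begin{proof}
Let $W=J/\Gamma_2(J)$. This is a free $\Z[\overline F]$-module, with basis the classes $e_i$ of the $A_{i,n}$, $3\leq i\leq n-1$. Let $W_1\subset W$ be the image of $J\cap\mu(\Pi)$, which is a subgroup invariant under conjugation by $\mu(\Pi)$. Let $\mathfrak I$ be the augmentation ideal of $\Z[\overline F]$. We claim that for all $j\geq0$,
\begin{equation}\label{eq:claim}
\mathfrak I^jW=(W_1\cap\mathfrak I^jW)+\mathfrak I^{j+1}W.
\end{equation}

Let $3\leq i\leq n-1$. By~(C2), $\mu(\gamma_{\theta_i})$ is a meridian of the diagonal $y_i=y_n$, and so is conjugate in $P_n$ to $A_{i,n}$. It thus belongs to $J$, and by~(P1) its class is congruent to $e_i$ modulo $\mathfrak IW$. This proves~\eqref{eq:claim} for $j=0$.

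For the induction step, we identify $\bigoplus_j\mathfrak I^j/\mathfrak I^{j+1}$ with the free associative ring $\Z\ang{X,Y}$, where $X$ and $Y$ are the classes of $A_{1,n}-1$ and $A_{2,n}-1$. Let $\beta=xs$, where $x\in\F_{n-1}$ and $s\in P_{n-1}$, and suppose that $\lk_{1,2}(\beta)=0$. By~\eqref{eq:inner} and~(P1), conjugation by $\beta$ acts on $W$ by
\begin{equation*}
ge_i\longmapsto\overline x\,g\,\overline{w_i}\,e_i,\qquad g\in\Z[\overline F],
\end{equation*}
where $s(A_{i,n})=w_iA_{i,n}w_i^{-1}$. Hence $\beta-1$ sends $\mathfrak I^jW$ into $\mathfrak I^{j+1}W$, and the induced map of graded groups is
\begin{equation*}
ge_i\longmapsto\Bigl(\bigl(\lk_{1,n}(\beta)X+\lk_{2,n}(\beta)Y\bigr)g-g\bigl(\lk_{1,i}(\beta)X+\lk_{2,i}(\beta)Y\bigr)\Bigr)e_i.
\end{equation*}
We apply this to $\mu(\gamma_{\theta_1})$ and $\mu(\gamma_{\theta_2})$. By~(C2), none of $L_3,\ldots,L_{n-1}$ passes through $L_1\cap L_n$ or $L_2\cap L_n$. Using also (C3) and~\eqref{eq:lk}, we obtain the two maps
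\begin{equation*}
ge_i\longmapsto(Xg-\varepsilon_i\,gY)e_i\qquad\text{and}\qquad ge_i\longmapsto Yg\,e_i,
\end{equation*}
where $\varepsilon_i\in\{0,1\}$.

Their images span the graded part of degree $j+1$, as one sees by induction on the number of occurrences of $X$ in a monomial. A monomial $Yg\,e_i$ lies in the image of the second map. Modulo the image of the first, a monomial $Xg\,e_i$ is congruent to $\varepsilon_i\,gYe_i$, which has fewer occurrences of $X$. Since $W_1$ is invariant under $\mu(\Pi)$, we conclude that~\eqref{eq:claim} for $j$ implies~\eqref{eq:claim} for $j+1$. This proves the claim.

Thus $W=W_1+\mathfrak I^jW$ for all $j$. The subgroup $\mathfrak I^jW$ is generated by classes of elements of $J\cap\Gamma_{j+1}(P_n)$, and $\phi$ kills these if $j$ is large. So $\phi(J\cap\mu(\Pi))$ maps onto the Abelianisation of $\phi(J)$, and is equal to $\phi(J)$ by~(N3).
\end{proof}

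\section{Reduction modulo $\ell$}\label{sec:arith}

We shall use the Riemann existence theorem, the invariance of \'etale coverings under extension of algebraically closed fields of characteristic zero, and the following form of Abhyankar's lemma~\cite[Expos\'e~XIII, Corollaire~5.3]{SGA}.

\begin{thm}[\cite{SGA}]\label{th:abh}
Let $S$ be a strictly henselian regular local ring of residue characteristic $\ell$, and let $u_1,\ldots,u_r$ be part of a regular system of parameters. Then the tame fundamental group of $\Spec S[1/(u_1\cdots u_r)]$ is Abelian. In particular, every finite quotient of order prime to $\ell$ of the \'etale fundamental group of this scheme is Abelian.
\end{thm}

\begin{prop}\label{prop:arith}
Let $\theta\in\Theta$ be $\ell$-small, and let $\phi\colon P_{n-1}\to E$ be a homomorphism to a finite group of order prime to $\ell$. Then $\gamma_\theta$ has a conjugate $\gamma$ in $\Pi$ such that $\phi(\mu'(\gamma))$ commutes with $\phi(A_{1,2})$.
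\end{prop}

\begin{proof}
The homomorphism $\phi$ defines an \'etale $E$-torsor $\mathcal T$ over the complex variety $\Conf_{n-1}$. This torsor descends to $\Qbar$, and hence to a number field. Conditions (S1)--(S3) are preserved if we enlarge $K$ and replace $\gl$ by a prime above it, so we may suppose that $\mathcal T$ is defined over $K$. Let $R\subset\Qbar$ be a strict henselisation of $\Ol$. It is a discrete valuation ring with algebraically closed residue field. Let $\varpi$ be a uniformiser.

We first construct a chart in which the diagonals have normal crossings. Choose distinct indices $c,d\in C$. Let $\mathcal Y$ be the affine space over $R$ with coordinates
\begin{equation*}
u,\quad v,\quad y_c,\quad y_i\ \ (1\leq i\leq n-1,\ i\notin C\cup\{2\}),\quad \lambda_i\ \ (i\in C\setminus\{c,d\}).
\end{equation*}
We map $\mathcal Y$ to $\mathbb A^{n-1}_R$ by setting
\begin{equation*}
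y_2=y_1+u,\qquad y_d=y_c+v,\qquad y_i=y_c+\lambda_iv\quad(i\in C\setminus\{c,d\}).
\end{equation*}
Let $m_i$ be the slope of $L_i$. By (S1) and~(S2), the morphism $(f_1,\ldots,f_{n-1})\colon\mathbb A^1_R\to\mathbb A^{n-1}_R$ lifts to $\mathcal Y$, with
\begin{equation*}
u=t,\qquad v=(m_d-m_c)(t-\theta),\qquad\lambda_i=\frac{m_i-m_c}{m_d-m_c}.
\end{equation*}
Let $o$ be the closed point $(\varpi,t)$ of $\mathbb A^1_R$, and let $o'\in\mathcal Y$ be its image. Both $u$ and $v$ vanish at $o'$. By~(S2), the functions $\lambda_i$, $\lambda_i-1$ and $\lambda_i-\lambda_j$, $i\neq j$, are units at $o'$. By~(S3), so is $y_i-y_j$, $i\neq j$, unless $\{i,j\}=\{1,2\}$ or $\{i,j\}\subset C$. So in the local ring of $o'$, the product $\prod_{i<j}(y_i-y_j)$ is a unit times $u$ times a power of $v$.

Let $S'$ be the strict henselisation of $\mathcal Y$ at $o'$. It is regular, and $\varpi,u,v$ form part of a regular system of parameters. By the previous paragraph, the scheme $V=\Spec S'[1/(\varpi uv)]$ maps to the $K$-variety $\Conf_{n-1}$. By Theorem~\ref{th:abh}, the pull-back of $\mathcal T$ to $V$ has Abelian monodromy group.

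Now let $S$ be the strict henselisation of $\mathbb A^1_R$ at $o$, and let $D=\Spec(S\otimes_R\Qbar)$. One should think of $D$ as the open $\ell$-adic unit disc. It has the following two properties.
\begin{enumerate}[(a)]
\item $D$ is integral. Indeed, let $R_1$ be the integral closure of $R$ in a finite extension of its field of fractions. Then $S\otimes_RR_1$ is the strict henselisation of $\mathbb A^1_{R_1}$ at a closed point. It is thus a regular local ring, and so a domain. The ring of $D$ is the directed union of the rings $(S\otimes_RR_1)[1/\varpi]$.
\item The morphism $D\to\mathbb A^1_{\Qbar}$ is a filtered limit of \'etale morphisms, and $D$ has $\Qbar$-points above $0$ and above $\theta$. These points exist because $0$ and $\theta$ belong to the maximal ideal of $R$, so that evaluation at either of them extends to a homomorphism $S\to R$.
\end{enumerate}

Let $D^\ast\subset D$ be the preimage of $B_{\Qbar}$. It is connected by~(a). Let $\Lambda$ be the image of its \'etale fundamental group in that of $B_{\Qbar}$, which is the profinite completion $\widehat\Pi$ of $\Pi$. The lift $\mathbb A^1_R\to\mathcal Y$ induces a homomorphism $S'\to S$, under which $\varpi$, $u$ and $v$ become invertible on $D^\ast$. So the composition $D^\ast\to B_{\Qbar}\to\Conf_{n-1}$ factors through $V$. Hence $\Lambda$ has Abelian image under the extension of $\phi\circ\mu'$ to $\widehat\Pi$.

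By~(b), the strict henselisations of $\mathbb A^1_{\Qbar}$ at $0$ and at $\theta$ both map to $D$ over $\mathbb A^1_{\Qbar}$. Thus $\Lambda$ contains an inertia subgroup at each of these two points. In other words, it contains $g_1\tau g_1^{-1}$ and $g_2\gamma_\theta g_2^{-1}$ for some $g_1,g_2\in\widehat\Pi$. Choose $g\in\Pi$ having the same image in $E$ as $g_1^{-1}g_2$. Then the images of $\tau$ and $\gamma=g\gamma_\theta g^{-1}$ in $E$ commute. Since $\mu'(\tau)=A_{1,2}$, this proves the proposition.
\end{proof}

\section{Proofs of the main results}\label{sec:end}

\begin{prop}\label{prop:conj}
Suppose that $\theta_1$ or $\theta_2$ is $\ell$-small. Let $\phi$ be a homomorphism from $P_n$ to a finite nilpotent group of order prime to $\ell$. Then for each $\beta\in\F_{n-1}$, there exists $\gamma\in\Pi$ such that
\begin{equation*}
\phi\bigl(\beta A_{1,2}\beta^{-1}\bigr)=\phi\bigl(\mu(\gamma\tau\gamma^{-1})\bigr).
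\end{equation*}
\end{prop}

\begin{proof}
Let $\theta_i$ be $\ell$-small, where $i\in\{1,2\}$. Applying Proposition~\ref{prop:arith} to the restriction of $\phi$ to $P_{n-1}$, we obtain a conjugate $\gamma_0$ of $\gamma_{\theta_i}$ such that $\phi(\mu'(\gamma_0))$ commutes with $\phi(A_{1,2})$. Let $\Pi_0=\ang{\tau,\gamma_0}$. Then every element of $\phi(\mu'(\Pi_0))$ commutes with $\phi(A_{1,2})$.

By~\eqref{eq:inner}, the formula
\begin{equation*}
\kappa(xs)=\overline x\,\overline z^{\,-\lk_{1,2}(s)},\qquad x\in\F_{n-1},\ s\in P_{n-1},
\end{equation*}
defines a homomorphism $\kappa\colon P_n\to\overline F$. We have $\kappa(\mu(\tau))=\overline z^{\,-1}$. By~\eqref{eq:lk}, $\kappa(\mu(\gamma_0))$ is congruent to $A_{i,n}$ modulo $\Gamma_2(\overline F)$. These two elements generate the Abelianisation of $\overline F$. By~(N3), $\kappa(\mu(\Pi_0))$ maps onto the nilpotent quotient $\phi(\F_{n-1})/\phi(J)$ of $\overline F$.

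Choose $\gamma_1\in\Pi_0$ such that $\kappa(\mu(\gamma_1))$ has the same image as $\beta$ in this quotient. Write $\mu(\gamma_1)=xs$, where $s=\mu'(\gamma_1)$, and let $m=\lk_{1,2}(s)$. Then $\phi(xz^{-m})=\phi(j\beta)$ for some $j\in J$. By Lemma~\ref{lem:J}, there exists $\gamma_2\in\Pi$ such that $\phi(j)=\phi(\mu(\gamma_2))$. Setting $\gamma=\gamma_2^{-1}\gamma_1$, we obtain
\begin{equation*}
\phi(\mu(\gamma))=\phi(\beta)\,\phi(z)^m\,\phi(s).
\end{equation*}
Now $\phi(z)$ commutes with $\phi(A_{1,2})$ by~(P2), and so does $\phi(s)$ by the first paragraph. Since $\mu(\tau)=A_{1,2}$, the result follows.
\end{proof}

\begin{varthm}[Proposition~\ref{prop:dies}]
Suppose that $f$ satisfies \emph{(C1)--(C3)}, and that $L_n$ meets $L_1$ or $L_2$ above an $\ell$-small point, where $\ell$ is prime. Then for every prime $q\neq\ell$, the element $\rho$ is killed by every homomorphism from $G(f)$ to a finite $q$-group.
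\end{varthm}

\begin{proof}
Let $E$ be a finite $q$-group, and consider a homomorphism $G(f)\to E$. Let $\psi\colon\F_n\to E$ be its composition with the map $\F_n\to G(f)$ given by Lemma~\ref{lem:pres}. The conjugates of $\tau$ are trivial in $G(f)$, so
\begin{equation}\label{eq:fixed}
\psi\circ\mu(\gamma\tau\gamma^{-1})=\psi\quad\text{for all $\gamma\in\Pi$.}
\end{equation}

Let $Q$ be the quotient of $\F_n$ by the intersection of the kernels of all homomorphisms $\F_n\to E$. This is a finite $q$-group through which $\psi$ factors, and $P_n$ acts on it. By~(P1), the induced action on the Abelianisation of $Q$ is trivial. The automorphisms of a finite $q$-group that act trivially on its Abelianisation form a $q$-group. We may thus apply Proposition~\ref{prop:conj} to the homomorphism from $P_n$ onto its image in $\operatorname{Aut}(Q)$, with $\beta=A_{2,n}$. Together with~\eqref{eq:fixed}, this yields
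\begin{equation*}
\psi\circ\beta A_{1,2}\beta^{-1}=\psi.
\end{equation*}
We evaluate this equality on $\beta(x_1)$. By~(P2), $A_{1,2}(x_1)=x_2^{-1}x_1x_2$, so
\begin{equation*}
\psi\bigl(\beta(x_2^{-1}x_1x_2)\bigr)=\psi\bigl(\beta(x_1)\bigr).
\end{equation*}
Therefore $\psi$ kills $\beta([x_1,x_2])$, which is the element~\eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:examples}(a), $\A(f)$ has $7+8=15$ lines, and Proposition~\ref{prop:dies} applies with $\ell=2$ and with $\ell=3$. The first choice shows that $\rho$ dies in every finite $q$-group for which $q$ is odd. The second shows that it dies in every finite $2$-group. By~(N1), $\rho$ belongs to $\bigcap_i\Gamma_i(G(f))$, and $\rho\neq1$ by Proposition~\ref{prop:nontriv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
By Lemma~\ref{lem:examples}(b), $\A(f)$ has $6+7=13$ lines, and Proposition~\ref{prop:dies} applies with $\ell=2$. So $\rho$, which is non-trivial by Proposition~\ref{prop:nontriv}, dies in every finite $q$-group for which $q$ is odd. By~(N2), it also dies in every torsion-free nilpotent quotient of $G(f)$.
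\end{proof}

\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item Coning multiplies the group of an affine arrangement by $\Z$. So Theorems~\ref{th:main} and~\ref{th:real} also provide central arrangements of $16$ and $14$ planes in $\C^3$ with the same properties.
\item In both examples, the homomorphism from $G(f)$ to its Malcev completion is not injective. Consequently, every unipotent complex local system on the complement of $\A(f)$ has trivial monodromy along the essential loop $\rho$.
\end{enumerate}
\end{rems}

\backmatter

\begin{thebibliography}{AGV}

\bibitem[AFG]{AFG} E.~Artal Bartolo, V.~Florens and B.~Guerville-Ball\'e, A topological invariant of line arrangements, \emph{Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.} \textbf{17} (2017), 949--968.

\bibitem[AGV]{AGV} E.~Artal Bartolo, B.~Guerville-Ball\'e and J.~Viu-Sos, Fundamental groups of real arrangements and torsion in the lower central series quotients, \emph{Exp.\ Math.} \textbf{29} (2020), 28--35.

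\bibitem[Bi]{Bi} J.~S.~Birman, Braids, links and mapping class groups, \emph{Ann.\ Math.\ Stud.} \textbf{82}, Princeton University Press, 1974.

\bibitem[CFR]{CFR} D.~C.~Cohen, M.~Falk and R.~Randell, Discriminantal bundles, arrangement groups, and subdirect products of free groups, \emph{Eur.\ J.\ Math.} \textbf{6} (2020), 751--789.

\bibitem[FR1]{FR1} M.~Falk and R.~Randell, The lower central series of a fiber-type arrangement, \emph{Invent.\ Math.} \textbf{82} (1985), 77--88.

\bibitem[FR2]{FR2} M.~Falk and R.~Randell, Pure braid groups and products of free groups, \emph{Contemp.\ Math.} \textbf{78} (1988), 217--228.

\bibitem[FR3]{FR3} M.~Falk and R.~Randell, On the homotopy theory of arrangements,~II, in Arrangements (Tokyo, 1998), \emph{Adv.\ Stud.\ Pure Math.} \textbf{27} (2000), 93--125.

\bibitem[GA]{GA} Graphic arrangement groups are torsion-free and residually finite, preprint, arXiv:2612.21043.

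\bibitem[GG]{GG} D.~L.~Gon\c{c}alves and J.~Guaschi, The lower central and derived series of the braid groups $B_n(\mathbb S^2)$ and $B_m(\mathbb S^2\setminus\{x_1,\ldots,x_n\})$, arXiv preprint, March 2006.

\bibitem[Gr]{Gr} K.~W.~Gruenberg, Residual properties of infinite soluble groups, \emph{Proc.\ London Math.\ Soc.} \textbf{7} (1957), 29--62.

\bibitem[Ko]{Ko} T.~Kohno, S\'erie de Poincar\'e-Koszul associ\'ee aux groupes de tresses pures, \emph{Invent.\ Math.} \textbf{82} (1985), 57--75.

\bibitem[Ma]{Ma} I.~Marin, Residual nilpotence for generalizations of pure braid groups, arXiv:1111.5601.

\bibitem[SGA]{SGA} A.~Grothendieck, Rev\^etements \'etales et groupe fondamental (SGA~1), with two expos\'es by M.~Raynaud, Lecture Notes in Mathematics \textbf{224}, Springer, 1971.

\end{thebibliography}

\end{document}
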